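# Sharp asymptotics for the overlap of convex bodies aligned at their centroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple way to make several convex bodies overlap is to translate them so that their centroids coincide. Let $\kappa_{n,m}$ be the worst-case ratio, over $m$ convex bodies in $\mathbb R^n$, between the volume of the resulting intersection and the largest volume attainable by translations. This constant is known in the plane, and when the number of bodies is unrestricted. For every fixed $m\ge2$, it is shown that $\kappa_{n,m}=e^{m-1}m^{-n}(1+o(1))$ as $n\to\infty$. The worst case is approached by simplices. In every family whose ratio is of this order, the short axes of the bodies split the space into $m$ almost complementary subspaces of almost equal dimension. The proof combines a probabilistic representation of the overlap, a transport inequality and a change of measure.

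## 1. Introduction

### 1.1. Motivation and context

Given convex bodies $K_1,\dots,K_m\subset\mathbb R^n$ with centroids $b(K_1),\dots,b(K_m)$, set
$$
\mathcal R(K_1,\dots,K_m):=\frac{\big|\bigcap_j (K_j-b(K_j))\big|}{\max_{z_1,\dots,z_m}\big|\bigcap_j (K_j-z_j)\big|},\qquad \kappa_{n,m}:=\inf\mathcal R(K_1,\dots,K_m).
$$
The problem of finding $\kappa_{n,m}$ comes from shape matching. De Berg, Cheong, Devillers, van Kreveld and Teillaud [2] proved that $9/25\le\kappa_{2,2}\le4/9$. Feldman [6] recently closed this gap and showed that $\inf_m\kappa_{n,m}=(2/(n+1))^n$ in every dimension. He asked what happens when the number of bodies is restricted, and in particular whether two bodies already give the worst case [6, Question 19].

For fixed $m$ and large $n$, the best lower bound known to us follows from a theorem of Fradelizi [8]. It states that an $n$-dimensional section through the centroid of a convex body in $\mathbb R^N$ has at least $((n+1)/(N+1))^n$ times the volume of any parallel section. Applied to $K_1\times\dots\times K_m$ and the diagonal, it gives
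$$
\kappa_{n,m}\ge\Big(\frac{n+1}{mn+1}\Big)^n=e^{1-1/m}m^{-n}(1+o(1)).\tag{1.1}
$$
Thus two bodies do not give the worst case when $n\ge3$, and the question becomes the value of $\kappa_{n,m}$. Fradelizi's inequality is sharp for general bodies, so any improvement of (1.1) must use the product structure.

### 1.2. Discussion of results

We determine $\kappa_{n,m}$ up to a factor $1+o(1)$ for each fixed $m$. The exponential rate in (1.1) is correct, but the true prefactor is $e^{m-1}$. For two bodies the answer is $(e+o(1))2^{-n}$. We do not determine the exact value in a fixed dimension.

The upper bound comes from an explicit example. For the lower bound, we attach independent random vectors $X_1,\dots,X_m$ to the bodies and bound the $n$-th root of the overlap by a sum of linear functions $u_j(X_j)$. We then tilt the joint law so that the marginals are unchanged and the $u_j$ are almost comonotone. This multiplies the variance of their sum by almost $m$, which produces the prefactor.

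The main difficulty is the error caused by the tilt. It is negligible once each $u_j$ is almost determined by the relative position of the bodies. We prove that this holds for every family with $\mathcal R=O(m^{-n})$, using a dimension count and the sharp bound on the variance of the information content of a log-concave vector.

Several tools are borrowed. Lifting a convex body to an exponential measure on a cone is classical; see [10]. Our transport inequality is a weighted form of Gromov's proof of the isoperimetric inequality, and the stability estimate in Appendix B follows Figalli, Maggi and Pratelli [7]. The tilt uses the order-statistics copula of [1].

### 1.3. Outline of the rest of the paper

Section 2 states the results and recasts the problem in probabilistic terms. Section 3 gives first estimates for the random overlap. Section 4 proves the main theorem from a splitting estimate, which is established in Section 5. The example and the stability estimate are treated in Appendices A and B.

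### 1.4. Notation and definitions

We write $|\cdot|$ for volume and for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_{HS}$ for the operator and Hilbert–Schmidt norms, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Differential entropy is denoted by $h$, and $\operatorname{Cov}(K)$ is the covariance matrix of the uniform law on $K$. A law or a body is *isotropic* if it has mean zero and identity covariance.

The integer $m\ge2$ is fixed and limits are taken as $n\to\infty$. The positive constants $c,C,C_p,C_\varepsilon$ may change from line to line and never depend on $n$.

## 2. Statement of main results

### 2.1. Preliminary notation

The ratio $\mathcal R$ is unchanged by separate translations of the bodies and by a common invertible linear map. Every family can therefore be put in *normal position*, meaning that
$$
P:=K_1\cap\dots\cap K_m
$$
has maximal volume among intersections of translates and is isotropic. In this position, let $E_j$ be the span of the eigenvectors of $\operatorname{Cov}(K_j)$ with eigenvalues at most $n^{1/4}$.

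### 2.2. Results on the worst-case overlap

**Theorem 2.1.** *For every fixed $m\ge2$,*
$$
\kappa_{n,m}=e^{m-1}m^{-n}(1+o(1)).
$$

The upper bound is contained in the following proposition, proved in Appendix A. For $n=m=2$ it gives the value $4/9$ found in [2].

**Proposition 2.2.** *Let $d_1,\dots,d_m$ be positive integers with sum $n$. There are families of $m$ simplices in $\mathbb R^n$ whose ratios converge to*
$$
\prod_{j=1}^m\Big(\frac{d_j+1}{n+1}\Big)^{d_j}.
$$
*If $|d_j-n/m|<1$ for all $j$, this product equals $e^{m-1}m^{-n}(1+o(1))$.*

**Remark 2.3.** Any affinely covariant choice of a reference point selects the centroid of a simplex. Hence no such choice improves on the worst-case ratio of the centroid by more than a factor $1+o(1)$.

### 2.3. Results on near-extremal families

We will study sequences of families, one in each dimension $n$, that satisfy the following hypothesis.

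**(H)** The family $K_1,\dots,K_m\subset\mathbb R^n$ is in normal position and $\mathcal R(K_1,\dots,K_m)=O(m^{-n})$.

**Theorem 2.4.** *Under* (H), *$\dim E_j=n/m+o(n)$ for every $j$, and $\dim(E_1+\dots+E_m)=n-o(n)$.*

### 2.4. Reformulation of the problem and outline of the proof

Fix a family in normal position. Let $\mathcal C_j:=\{(x,t):t\ge0,\ x\in tK_j\}$. Let $X_j=(x_j,t_j)$, $j=1,\dots,m$, be independent random vectors with densities proportional to $e^{-t}$ on $\mathcal C_j$, and put $X=(X_1,\dots,X_m)$. Then $t_j$ has the Gamma law with shape $n+1$, and $x_j/t_j$ is uniform on $K_j$ and independent of $t_j$. Consequently
$$
\mathbb EX_j=(n+1)(b(K_j),1),\qquad \operatorname{Cov}(x_j)=(n+1)(n+2)\operatorname{Cov}(K_j)+(n+1)\,b(K_j)b(K_j)^T.\tag{2.1}
$$

With $z_j:=x_j-x_1$, define
$$
Z:=(z_2,\dots,z_m,t_1,\dots,t_m),\qquad F(Z):=\bigcap_{j=1}^m(t_jK_j-z_j),\qquad v(Z):=\Big(\frac{|F(Z)|}{|P|}\Big)^{1/n}.
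$$
Given $Z$, the vector $x_1$ is uniform on $F(Z)$. The density of $Z$ is proportional to $v^ne^{-(t_1+\dots+t_m)}$ on the convex cone $\mathcal D$ where all $t_j\ge0$ and $F(Z)\ne\emptyset$.

Since $F(Z+Z')\supset F(Z)+F(Z')$, the Brunn–Minkowski inequality shows that $v$ is concave on $\mathcal D$. It is also positively homogeneous. The point $\mathbf e:=(0,\dots,0,1,\dots,1)$ satisfies $F(\mathbf e)=P$, so for $s\ge0$,
$$
F(Z+s\mathbf e)\supset F(Z)+sP,\qquad v(Z+s\mathbf e)\ge v(Z)+s.\tag{2.2}
$$

The mean $\mathbb EZ$ is interior to $\mathcal D$, and $v(\mathbb EZ)=(n+1)\mathcal R^{1/n}$ by (2.1). Choose a linear function $u$ of $Z$ such that
$$
u\ge mv\ \text{ on }\mathcal D,\qquad u(\mathbb EZ)=mv(\mathbb EZ).
$$
Because $Z$ is linear in $X$, we can write
$$
u=\sum_{j=1}^m u_j,\qquad u_j=\langle\theta_j,x_j\rangle+\lambda_jt_j,\qquad \sum_j\theta_j=0,\qquad \lambda:=\sum_j\lambda_j=u(\mathbf e)\ge m.
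$$
The variables $u_j$ are independent and log-concave. Setting $\mu:=\mathbb Eu$, we obtain
$$
\mathcal R=m^{-n}\Big(\frac{\mu}{n+1}\Big)^n.\tag{2.3}
$$

Hypothesis (H) therefore gives $\mu\le n+C$, and our goal is to show that $\mu\ge n+m-o(1)$. We will prove that $n\,\mathbb E[1/u]\le1$, and that this inequality survives, up to $o(1/n)$, when the $u_j$ are made almost comonotone. Expanding $1/u$ about $\mu$ then finishes the proof.

## 3. Asymptotic results for the random overlap

### 3.1. Known estimates

Let $Y$ be a log-concave random vector in $\mathbb R^k$ with density $e^{-V}$, where $k\le n$ and $n\ge2$. We use the following results.

**(F1)** [4, Chapters 2 and 3]. For every seminorm $N$ and $p\ge1$, the norm $\|N(Y)\|_p$ is at most $Cp$ times the median of $N(Y)$. In particular, weak convergence of real log-concave variables implies convergence of their moments. If $k=1$ and $Y$ has variance $\sigma^2$, its density is at most $1/\sigma$, and $|h(Y)-\log\sigma|\le C$. An isotropic convex body in $\mathbb R^n$ lies in the centered ball of radius $n+1$.

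**(F2)** (Klartag [11]). For $f$ locally Lipschitz on the interior of the support,
$$
\mathbb E|f(Y)-\mathbb Ef(Y)|\le C\sqrt{\|\operatorname{Cov}Y\|\log n}\;\mathbb E|\nabla f(Y)|,
$$
$$
\operatorname{Var}f(Y)\le C\|\operatorname{Cov}Y\|\log n\;\mathbb E|\nabla f(Y)|^2 .
$$
If $Y$ is isotropic, its density is at most $(C\sqrt{\log n})^k$.

**(F3)** We have $\operatorname{Var}V(Y)\le k$ (Nguyen and Wang; see [9]). Also, $\|V(Y)-h(Y)\|_p\le C_p\sqrt k$ for all $p\ge1$ (Bobkov and Madiman [3]).

**(F4)** (Brenier and Caffarelli; see [12]). Let $F,P$ be convex bodies and let $A$ be positive definite. Among couplings of a uniform point $x\in F$ and a uniform point $y\in P$, the quantity $\mathbb E\langle Ay,x\rangle$ has a unique maximizer $y=T(x)$. The map $T$ is smooth in the interior of $F$, and $AT$ is the gradient of a convex function. Hence $\mathrm{id}+sT$ is injective for $s\ge0$, and $DT$ has positive eigenvalues with product $|P|/|F|$. We call $T$ the *$A$-optimal map*.

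### 3.2. The size and shape of the overlap

For $Z$ in the interior of $\mathcal D$, let
$$
\delta(Z):=n\big(\partial_{\mathbf e}v(Z)-1\big),
$$
where $\partial_{\mathbf e}$ is the right derivative in the direction $\mathbf e$. By (2.2), $\delta\ge0$.

**Lemma 3.1.** *Under* (H), *$(u-\mu)/\sqrt n$ converges in law to a standard Gaussian, and $\operatorname{Var}u=n+o(n)$. Moreover, $\mu\ge n+1$, and there is a constant $\delta_0$ such that for large $n$ the event*
$$
\mathcal G:=\{\delta(Z)\le\delta_0,\ n/(2m)\le v(Z)\le n\}
$$
*has probability at least $1/2$.*

*Proof.* Condition on the line $Z+\mathbb R\mathbf e$. It meets $\mathcal D$ in a half-line, which we parametrize by $s\ge0$. On it, $v=w(s)$ is concave with $w'\ge1$, and $s$ has density proportional to $w(s)^ne^{-ms}$.

The inverse function $s(w)$ is convex with $s'\le1$. The density of $w$, divided by $w^ne^{-mw}$, is proportional to
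$$
\mathbf 1_{\{w>w(0+)\}}\,s'(w)\,e^{m(w-s(w))},
$$
which is nondecreasing. Hence $mv$, and therefore $u$, stochastically dominates a Gamma variable $\Gamma$ with shape $n+1$.

Thus $\mu\ge n+1$, and there is a coupling with $\mathbb E|u-\Gamma|=\mu-n-1\le C$. The central limit theorem for $\Gamma$ and (F1) give the assertions about $u$. They also give $mv/n\to1$ in probability.

Finally, integration by parts on each half-line gives $(n+1)\mathbb E[\partial_{\mathbf e}v]\le m\mathbb Ev\le\mu$. So $\mathbb E\delta\le\mu-n-1\le C$, and Markov's inequality completes the proof. ∎

The next lemma says that on $\mathcal G$ the body $F(Z)$ resembles a translate of $vP$. It is proved in Appendix B.

**Lemma 3.2.** *There is a constant $C$, depending only on $\delta_0$ and $m$, such that the following hold whenever $\delta(Z)\le\delta_0$.*

1. *$C^{-1}v^2I\le\operatorname{Cov}(F(Z))\le Cv^2I$.*
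2. *If $x$ is uniform on $F(Z)$ and $T$ is the $I$-optimal map from $F(Z)$ to $P$, then for every symmetric matrix $0\le B\le mI$,*
$$
\mathbb E\langle BT(x),x\rangle\ge v\,(\operatorname{tr}B-Cn^{9/10}).
$$

## 4. Proof of the sharp estimate

### 4.1. A transport inequality

Fix a positive definite matrix $A$, and let $T_Z$ be the $A$-optimal map from $F(Z)$ to $P$. By uniqueness and stability of optimal maps, $T_Z(x)$ is jointly measurable. The random vector $T:=T_Z(x_1)$ is uniform on $P$ and independent of $Z$. In particular,
$$
\mathbb E[T\mid Z]=0,\qquad \operatorname{Cov}T=I,\qquad |T|\le n+1.\tag{4.1}
$$

Call a function $\phi$ of $X$ *admissible* if it is locally Lipschitz and both $\phi$ and $\nabla\phi$ have polynomial growth. Put $W:=((T,1),\dots,(T,1))$ and $\partial_W\phi:=\langle\nabla\phi(X),W\rangle$.

**Lemma 4.1.** *If $\phi$ is admissible and nonnegative on $\mathcal C_1\times\dots\times\mathcal C_m$, then*
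$$
\mathbb E[\partial_W\phi]\le m\,\mathbb E\Big[\Big(1-\frac nu\Big)\phi\Big].
$$

*Proof.* In the coordinates $(Z,x_1)$, the map $X\mapsto X+sW$ reads
$$
(Z,x_1)\mapsto(Z+s\mathbf e,\ x_1+sT_Z(x_1)).
$$
By (2.2) and (F4), $\mathrm{id}+sT_Z$ maps the interior of $F(Z)$ injectively into $F(Z+s\mathbf e)$. By the arithmetic–geometric mean inequality, its Jacobian satisfies
$$
\det(I+sDT_Z)\ge1+s\operatorname{tr}DT_Z\ge1+\frac{sn}{v}\ge1+\frac{smn}{u}.
$$
The density of $X$ is multiplied by $e^{-ms}$ under this map. Changing variables in each fiber and integrating over $Z$, we obtain
$$
e^{ms}\,\mathbb E\phi(X)\ge\mathbb E\big[\phi(X+sW)(1+smn/u)\big].
$$
Subtract $\mathbb E\phi(X+sW)$, divide by $s$, and let $s\downarrow0$. Dominated convergence on the left and Fatou's lemma on the right give $m\mathbb E\phi-\mathbb E[\partial_W\phi]\ge mn\,\mathbb E[\phi/u]$. ∎

### 4.2. The splitting estimate

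The following proposition controls the error when Lemma 4.1 is applied to the density of a tilted measure. Its proof occupies Section 5.

**Proposition 4.2.** *Under* (H), *for every $j$,*
$$
\operatorname{Var}u_j=\frac nm+o(n),\qquad |\theta_j|=o(n^{-1/2}).
$$

### 4.3. Proof of Theorem 2.1

Proposition 2.2 gives the upper bound. For the lower bound, choose in each dimension a family in normal position with $\mathcal R\le(1+1/n)\kappa_{n,m}$. These families satisfy (H). By (2.3), it suffices to prove that $\liminf(\mu-n)\ge m$.

**Step 1: Gaussian limits.** Let $\xi_j:=(u_j-\mathbb Eu_j)/\sqrt{n/m}$. These variables are independent, centered and log-concave, and their variances tend to $1$ by Proposition 4.2. Their sum is asymptotically Gaussian by Lemma 3.1. Cramér's theorem [5] states that independent summands of a Gaussian variable are Gaussian. Applying it to subsequential limits and using (F1), we see that each $\xi_j$ converges in law to a standard Gaussian.

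**Step 2: The tilted measure.** Fix $q\in\mathbb N$. Let $\beta_1,\dots,\beta_q$ be the densities of the order statistics of $q$ independent uniform points in $[0,1]$, and define
$$
\gamma_q(s_1,\dots,s_m):=\frac1q\sum_{i=1}^q\prod_{j=1}^m\beta_i(s_j).
$$
This is a polynomial probability density on $[0,1]^m$ with uniform marginals. As $q\to\infty$, it converges weakly to the uniform law on the diagonal.

Let $\Phi_j$ be the distribution function of $u_j$, so that $0\le\Phi_j'\le Cn^{-1/2}$ by (F1). Put
$$
\phi:=\gamma_q(\Phi_1(u_1),\dots,\Phi_m(u_m)),\qquad d\widetilde{\mathbb P}:=\phi\,d\mathbb P.
$$
Under $\mathbb P$, the variables $\Phi_j(u_j)$ are independent and uniform. Under $\widetilde{\mathbb P}$, their joint density is $\gamma_q$. Each $u_j$ thus keeps its law, and $\widetilde{\mathbb E}u=\mu$.

Take $A=I$ in Section 4.1. We have
$$
\partial_W\phi=\sum_j(\partial_j\gamma_q)\,\Phi_j'(u_j)\,\big(\lambda_j+\langle\theta_j,T\rangle\big).
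$$
The integral of $\partial_j\gamma_q$ over all variables other than $s_j$ vanishes, because the $j$-th marginal of $\gamma_q$ is constant. So the terms containing $\lambda_j$ have mean zero. By (4.1) and Proposition 4.2,
$$
|\mathbb E[\partial_W\phi]|\le C_qn^{-1/2}\sum_j|\theta_j|=o(1/n).
$$
Lemma 4.1 now yields
$$
n\,\widetilde{\mathbb E}[1/u]\le1+o(1/n).\tag{4.2}
$$

**Step 3: Expansion.** Insert the identity
$$
\frac1u=\frac1\mu-\frac{u-\mu}{\mu^2}+\frac{(u-\mu)^2}{\mu^2u}
$$
into (4.2) and multiply by $\mu=n+O(1)$. This gives
$$
\mu-n\ge\frac n\mu\,\widetilde{\mathbb E}\Big[\frac{n}{mu}\Big(\sum_j\xi_j\Big)^2\Big]-o(1).
$$
Write each $\xi_j$ as its quantile function evaluated at $s_j=\Phi_j(u_j)$. By Step 1, these quantile functions converge pointwise on $(0,1)$ to the standard Gaussian quantile function $\Phi^{-1}$. In particular $u/n\to1$ pointwise on $(0,1)^m$. Fatou's lemma gives
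$$
\liminf_{n\to\infty}(\mu-n)\ge\frac1m\int\Big(\sum_j\Phi^{-1}(s_j)\Big)^2\gamma_q(s)\,ds .
$$
As $q\to\infty$, the lower limit of the right-hand side is at least $m\int_0^1\Phi^{-1}(s)^2ds=m$. ∎

## 5. The splitting estimate

We assume (H) throughout this section, and write $\tilde x_j:=x_j-\mathbb Ex_j$ and $\Lambda:=n^{9/4}$.

### 5.1. An approximate integration by parts formula

Under (H), Lemma 4.1 is almost an equality for $\phi=u$. Positivity then forces it to be almost an equality for a large class of functions.

**Lemma 5.1.** *Let $\phi$ be admissible with $\mathbb E\phi=0$. Suppose that $\|\phi\|_p\le C_pS$ for every $p\ge1$ and that $\|\partial_W\phi\|_2\le CnS$. Then for every $\varepsilon>0$,*
$$
\Big|\operatorname{Cov}(u,\phi)-\frac1m\mathbb E[u\,\partial_W\phi]\Big|\le C_\varepsilon n^{\varepsilon}S,
$$
*where $C_\varepsilon$ does not depend on the matrix $A$.*

*Proof.* We may assume that $S=1$. For admissible $f$, define
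$$
\mathcal L(f):=\mathbb E\big[(u-n-\lambda/m)f\big]-\frac1m\mathbb E[u\,\partial_Wf].
$$
Since $\partial_Wu=\lambda$, Lemma 4.1 applied to $uf$ shows that $\mathcal L(f)\ge0$ whenever $f\ge0$. In particular,
$$
0\le\mathcal L(1)=\mu-n-\lambda/m\le C.
$$
The quantity to be estimated is $|\mathcal L(\phi)|$.

Let $p$ be an even integer. By Hölder's inequality and the bound $\|u\|_4\le Cn$, we have $\mathcal L(\phi^p)\le C_pn^2$. For every $R>0$ we also have $\pm\phi\le R+R^{1-p}\phi^p$. Taking $R=n^{2/p}$ and using the positivity of $\mathcal L$, we get $|\mathcal L(\phi)|\le C_pn^{2/p}$. ∎

Applying the lemma to $\phi=t_j-(n+1)$, with $S=\sqrt n$ and $\partial_W\phi=1$, we obtain
$$
\operatorname{Cov}(u_j,t_j)=\operatorname{Cov}(u,t_j)=\frac nm+o(n).\tag{5.1}
$$

### 5.2. The short axes are almost linearly independent

**Lemma 5.2.** *We have $\sum_j\dim E_j=\dim(E_1+\dots+E_m)+O(n^{9/10})$.*

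*Proof.* Let $E_j':=E_j\cap b(K_j)^\perp$, and consider the space of relations
$$
\mathcal N:=\Big\{(a_1,\dots,a_m)\in E_1'\times\dots\times E_m':\ \sum_ja_j=0\Big\},
$$
with the Euclidean structure inherited from $(\mathbb R^n)^m$. Let $r:=\dim\mathcal N\le mn$. Since $E_j'$ has codimension at most one in $E_j$, it suffices to show that $r=O(n^{9/10})$.

Let $\pi_j:\mathcal N\to\mathbb R^n$ be the coordinate maps and let $B:=\sum_j\pi_j\pi_j^*$. Then
$$
\sum_j\pi_j^*=0,\qquad \operatorname{tr}B=r,\qquad 0\le B\le mI.
$$
The vectors $y_j:=\pi_j^*\tilde x_j$ are independent, centered and log-concave. By (2.1) and the definition of $E_j'$, we have $\|\operatorname{Cov}y_j\|\le C\Lambda$. Define
$$
\phi:=\sum_{i\ne j}\langle y_i,y_j\rangle .
$$
Each product $u_l\langle y_i,y_j\rangle$ with $i\ne j$ contains a centered factor that is independent of the others. Hence $\mathbb E\phi=0$ and $\operatorname{Cov}(u,\phi)=0$.

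For $i\neq j$ we have $\mathbb E\langle y_i,y_j\rangle^2\le Cr\Lambda^2$. Applying (F1) first in $y_i$ and then in $y_j$ gives $\|\phi\|_p\le C_p\Lambda\sqrt n$. Since $\sum_i\pi_i^*=0$,
$$
\partial_W\phi=2\sum_{i\ne j}\langle\pi_i^*T,y_j\rangle=-2\sum_j\langle\pi_j^*T,\pi_j^*\tilde x_j\rangle,
$$
and so $\|\partial_W\phi\|_2\le Cn\sqrt{n\Lambda}$ by (4.1).

Both $u$ and $\tilde x_j-x_1$ are functions of $Z$. By (4.1), we may therefore replace $\tilde x_j$ by $x_1$ when computing $\mathbb E[u\,\partial_W\phi]$. Lemma 5.1, with $S=\Lambda\sqrt n$ and $\varepsilon=1/10$, gives
$$
\mathbb E\big[u\langle BT,x_1\rangle\big]\le Cn^{2+17/20}\tag{5.2}
$$
for every choice of $A$.

Take $A=B+\epsilon I$ with $\epsilon>0$, and compare $T$ with a second uniform point $T'$ of $P$. On $\mathcal G$, let $T'$ be the image of $x_1$ under the $I$-optimal map. Off $\mathcal G$, let $T'$ be independent of $X$. By optimality,
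$$
\mathbb E[\langle AT,x_1\rangle\mid Z]\ge\mathbb E[\langle AT',x_1\rangle\mid Z].
$$
Multiply by $u\ge0$, integrate, and let $\epsilon\downarrow0$ with $n$ fixed. By (5.2) and Lemma 3.2(2),
$$
\mathbb E[uv\mathbf 1_{\mathcal G}]\,(r-Cn^{9/10})\le Cn^{2+17/20}.
$$
Since $u\ge mv$, Lemma 3.1 gives $\mathbb E[uv\mathbf 1_{\mathcal G}]\ge n^2/(8m)$. Hence $r=O(n^{9/10})$. ∎

### 5.3. The information content of the long axes

Put $k_j:=n-\dim E_j$. By Lemma 5.2,
$$
\sum_jk_j\ge(m-1)n-o(n).\tag{5.3}
$$
We now construct a slowly varying function of $x_j$, which will turn out to approximate $t_j-u_j$ up to a constant.

**Lemma 5.3.** *For each $j$ there is a smooth function $H_j=H_j(x_j)$ with mean zero such that*
$$
\operatorname{Var}H_j\le k_j,\qquad \mathbb E|\nabla H_j|^2\le n^{-9/8},
$$
$$
\operatorname{Cov}(t_j,H_j)=k_j+o(n),\qquad \operatorname{Cov}(u_j,H_j)=o(n).
$$

*Proof.* Write $k=k_j$. If $k=0$, take $H_j=0$. Otherwise, (2.1) shows that the projection of $x_j$ onto $E_j^\perp$ has covariance at least $\Lambda I$. So there is a linear map $\Pi:\mathbb R^n\to\mathbb R^k$ with $\|\Pi\|\le\Lambda^{-1/2}$ such that $Y:=\Pi\tilde x_j$ is isotropic.

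Let $G$ be an independent standard Gaussian vector in $\mathbb R^k$, and let $e^{-V_\sigma}$ be the density of $Y_\sigma:=Y+\sigma G$. Then $0\le\nabla^2V_\sigma\le\sigma^{-2}I$. The Fisher information therefore satisfies
$$
J_\sigma:=\mathbb E|\nabla V_\sigma(Y_\sigma)|^2=\mathbb E\Delta V_\sigma(Y_\sigma)\le k/\sigma^2 .
$$
By de Bruijn's identity $\frac{d}{d\sigma}h(Y_\sigma)=\sigma J_\sigma$ and the density bound in (F2),
$$
\int_{n^{-1/16}}^1\sigma^2J_\sigma\,\frac{d\sigma}\sigma\le h(Y_1)-h(Y)\le\frac k2\log(4\pi e)+k\log(C\sqrt{\log n}).
$$
We can thus fix $\sigma\in[n^{-1/16},1]$ with
$$
\sigma^2J_\sigma\le Cn\,\frac{\log\log n}{\log n}=o(n).
$$
Define
$$
H_j:=\mathbb E[V_\sigma(Y_\sigma)\mid x_j]-h(Y_\sigma).
$$
This function is admissible and has mean zero. Jensen's inequality and (F3) give $\operatorname{Var}H_j\le k$ and $\|H_j\|_p\le C_p\sqrt n$. Also,
$$
\mathbb E|\nabla H_j|^2\le J_\sigma/\Lambda\le n^{9/8-9/4}=n^{-9/8}.
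$$

The cone $\mathcal C_j$ is invariant under dilations, so integration by parts along rays gives $\operatorname{Cov}(t_j,H_j)=\mathbb E\langle x_j,\nabla H_j\rangle$. Since $\mathbb E\nabla V_\sigma(Y_\sigma)=0$, this equals
$$
\mathbb E\langle Y_\sigma-\sigma G,\nabla V_\sigma(Y_\sigma)\rangle=k-\sigma^2J_\sigma=k+o(n).
$$

Finally, $\partial_WH_j=\langle\nabla H_j,T\rangle$. By (4.1), Lemma 5.1 applies with $S=\sqrt n$. Since $u$ and $T$ are independent,
$$
|\mathbb E[u\,\partial_WH_j]|\le\|\nabla H_j\|_2\,\|u\|_2\,\|T\|_2\le Cn^{-9/16+3/2}=o(n).
$$
Thus $\operatorname{Cov}(u_j,H_j)=\operatorname{Cov}(u,H_j)=o(n)$. ∎

### 5.4. Proofs of Proposition 4.2 and Theorem 2.4

Let $\eta_j:=t_j-u_j$. By independence, (5.1) and Lemma 3.1,
$$
\sum_j\operatorname{Var}\eta_j=m(n+1)-2\sum_j\operatorname{Cov}(t_j,u_j)+\operatorname{Var}u=(m-1)n+o(n).
$$
Lemma 5.3 gives $\operatorname{Cov}(\eta_j,H_j)=k_j+o(n)$ and $\operatorname{Var}H_j\le k_j$. Combining these with (5.3),
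$$
\sum_j\operatorname{Var}(\eta_j-H_j)\le(m-1)n-\sum_jk_j+o(n)\le o(n).\tag{5.4}
$$

*Proof of Proposition 4.2.* We have $\operatorname{Var}u_j\le\operatorname{Var}u=O(n)$. By (5.4) and Lemma 5.3,
$$
\operatorname{Cov}(u_j,\eta_j)=\operatorname{Cov}(u_j,H_j)+o(n)=o(n).
$$
Together with (5.1), this gives $\operatorname{Var}u_j=n/m+o(n)$.

Given $Z$, the variable $t_j$ is constant and $x_j$ is uniform on a translate of $F(Z)$. On $\mathcal G$, Lemma 3.2(1) and (F2) therefore give
$$
\operatorname{Var}(\eta_j\mid Z)\ge cn^2|\theta_j|^2,\qquad \operatorname{Var}(H_j\mid Z)\le Cn^2\log n\;\mathbb E\big[|\nabla H_j|^2\mid Z\big].
$$
Integrate the inequality
$$
\operatorname{Var}(\eta_j\mid Z)\le2\operatorname{Var}(\eta_j-H_j\mid Z)+2\operatorname{Var}(H_j\mid Z)
$$
over $\mathcal G$, which has probability at least $1/2$. We obtain
$$
cn^2|\theta_j|^2\le2\operatorname{Var}(\eta_j-H_j)+Cn^{7/8}\log n=o(n).
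$$
Hence $|\theta_j|=o(n^{-1/2})$. ∎

*Proof of Theorem 2.4.* By (5.1) and Proposition 4.2, $\operatorname{Var}\eta_j=n-n/m+o(n)$. By (5.4),
$$
k_j=\operatorname{Cov}(\eta_j,H_j)+o(n)=\operatorname{Var}\eta_j+o(n).
$$
So $\dim E_j=n/m+o(n)$. The second assertion follows from Lemma 5.2. ∎

## Appendix A. Proof of Proposition 2.2

Partition $\{1,\dots,n\}$ into sets $I_1,\dots,I_m$ of sizes $d_1,\dots,d_m$. For $0<\epsilon<1$, consider the simplices
$$
K_j:=\Big\{x\in[0,\infty)^n:\ \sum_{l\in I_j}x_l+\epsilon\sum_{l\notin I_j}x_l\le1\Big\}.
$$
Any intersection of translates of these bodies lies in a translate of the product of the standard simplices of the spaces $\mathbb R^{I_j}$. As $\epsilon\downarrow0$, the untranslated intersection exhausts this product up to a null set. The maximal overlap therefore tends to $\prod_j1/d_j!$.

The $l$-th coordinate of $b(K_j)$ is $1/(n+1)$ for $l\in I_j$, and $1/(\epsilon(n+1))$ otherwise. Hence $\bigcap_j(K_j-b(K_j))$ is defined by the inequalities
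$$
x_l\ge-\frac1{n+1}\ \text{ for all } l,\qquad \sum_{l\in I_j}x_l+\epsilon\sum_{l\notin I_j}x_l\le\frac1{n+1}\ \text{ for all } j.
$$
These sets are uniformly bounded. They converge to a product whose $j$-th factor is a translate of $(d_j+1)/(n+1)$ times the standard simplex in $\mathbb R^{I_j}$. This proves the first assertion.

For the second, write the product as
$$
m^{-n}\cdot\prod_j\Big(\frac{md_j}{n}\Big)^{d_j}\cdot\Big(1+\frac1n\Big)^{-n}\prod_j\Big(1+\frac1{d_j}\Big)^{d_j}.
$$
If $|d_j-n/m|<1$, then $d_j\log(md_j/n)=d_j-n/m+O(1/n)$, so the first product tends to $1$. The factors after it tend to $e^{m-1}$. ∎

## Appendix B. Proof of Lemma 3.2

Write $F=F(Z)$. All expectations in this appendix refer to a uniform point $x\in F$. By (2.2), as $s\downarrow0$,
$$
|F+sP|\le|F|\big(1+s(n+\delta)/v+o(s)\big).
$$

Let $T:F\to P$ be either the $I$-optimal map or the Knothe map in some orthonormal basis. The latter is the triangular transport map, which is locally Lipschitz in the interior of $F$. In both cases $\mathrm{id}+sT$ is injective, and the eigenvalues $\tau_1,\dots,\tau_n$ of $vDT$ are positive with product $1$. Thus
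$$
|F+sP|\ge|F|\,\mathbb E\det(I+sDT)\ge|F|\,(1+s\,\mathbb E\operatorname{tr}DT).
$$
Comparing the two bounds, and setting $\psi(\tau):=\tau-1-\log\tau\ge0$, we obtain
$$
\mathbb E\sum_i\psi(\tau_i)\le\delta\le\delta_0.\tag{B.1}
$$

*Proof of (1).* Given a unit vector $a$, take the Knothe map in a basis that starts with $a$, and let $\tau_1$ be the first diagonal entry of $vDT$. The one-dimensional change of variables formula gives
$$
\rho:=\mathbb E\log\tau_1=\log v+h(\langle a,T(x)\rangle)-h(\langle a,x\rangle).
$$
By (B.1) and Jensen's inequality, $e^\rho-1-\rho\le\delta_0$, so $|\rho|\le1+\delta_0$. The variable $\langle a,T(x)\rangle$ is log-concave with variance $1$. By (F1), the variance of $\langle a,x\rangle$ lies between $C^{-1}v^2$ and $Cv^2$.

*Proof of (2).* Let $T$ be the $I$-optimal map and put $Q(x):=vT(x)-(x-b(F))$. Then $\mathbb EQ=0$, and $DQ$ is symmetric with eigenvalues $\tau_i-1$. Since $(\tau-1)^2\le C(\psi(\tau)+\psi(\tau)^2)$, (B.1) gives $\mathbb E\|DQ\|_{HS}\le C$.

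Apply the first inequality in (F2) to $\langle g,Q\rangle$, use part (1), and average over a standard Gaussian vector $g$. This yields
$$
\|Q\|_1\le Cv\sqrt{\log n}.
$$
Part (1) and (F1) also give $\|Q\|_2\le Cv\sqrt n$ and $\|T\|_3\le C\sqrt n$. By Hölder's inequality,
$$
\mathbb E\big[|T|\,|Q|\big]\le\|T\|_3\,\|Q\|_1^{1/3}\|Q\|_2^{2/3}\le Cv\,n^{5/6}(\log n)^{1/6}\le Cv\,n^{9/10}.
$$
Since $T(x)$ is isotropic,
$$
\mathbb E\langle BT(x),x\rangle=v\operatorname{tr}B-\mathbb E\langle BT(x),Q(x)\rangle\ge v\,(\operatorname{tr}B-Cn^{9/10}).\qquad∎
$$
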